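# Sharp Finite-Size Corrections to the π-Corrected Heisenberg Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the parameter $\varphi$ of $U_\varphi=e^{i\varphi\Lambda}$ can be estimated from $n$ uses when it lies in a known interval of width $\delta$. Let $N$ be $n$ times the spectral width of $\Lambda$, and let $\Delta=N\delta$. The mean-square error is known to be at least $\pi^2/N^2$, up to a relative correction $\sqrt{8\log\Delta/\Delta}$. We reduce this correction, up to smaller terms, to $(6/\pi)\log^2(\kappa\Delta)/\Delta$ for a rectangular prior, where $\kappa=e/(2\pi)^{1/3}$, and to $(24/\pi)\log\Delta/\Delta$ in the worst case. These bounds hold for all bounded generators and all adaptive protocols, and none of the three constants can be improved. For a qubit we find matching upper and lower expansions on every interval shorter than a period. Parallel protocols cannot attain them.

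---

***Introduction and statement of result.*** The Heisenberg limit is the best precision with which a parameter can be learned from a given number of coherent uses of a device. Suppose that $U_\varphi=e^{i\varphi\Lambda}$ is used $n$ times, and that the spectrum of $\Lambda$ lies in $[\lambda_-,\lambda_+]$. Write $\lambda=\lambda_+-\lambda_-$ and $N=n\lambda$. The quantum Fisher information suggests a root-mean-square error of $1/N$ [1], but for a completely unknown phase the asymptotic optimum is $\pi/N$ [2]. Hayashi [3] and Jarzyna and Demkowicz-Dobrzański [4] argued that fixed prior knowledge does not remove the factor $\pi$.

Górecki, Demkowicz-Dobrzański, Wiseman and Berry [5] proved this for arbitrary adaptive protocols. Let $\varphi$ lie in an interval of width $\delta$, and put $\Delta=N\delta$. Let $R_\sqcap$ be the optimal mean-square error (MSE) averaged over the interval, and $R_{\max}$ the optimal worst-case MSE on it. Their result (see also [6]) is

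$$R_{\max}\ge R_\sqcap\ge\frac{\pi^2}{N^2}\left[1-\sqrt{\frac{8\log\Delta}{\Delta}}\right].\tag{1}$$

They noted that Eq. (1) is not tight at finite $n$ and asked for the achievable bound. Indeed, it fixes the number of gate uses needed for a given error only to within order $\sqrt{n\log n}$.

In this Letter we find the sharp corrections. There is an absolute constant $C$ such that, for every generator and all $\Delta\ge2$,

$$R_\sqcap\ge\frac{\pi^2}{N^2}\left[1-\frac{6\log^2(\kappa\Delta)+C}{\pi\Delta}\right],\qquad \kappa=\frac{e}{(2\pi)^{1/3}},\tag{2}$$

$$R_{\max}\ge\frac{\pi^2}{N^2}\left[1-\frac{24\log\Delta+C\log^{1/3}\Delta}{\pi\Delta}\right].\tag{3}$$

Suppose next that $\Lambda$ has only the two eigenvalues $\lambda_\pm$, as in standard interferometry. For fixed $\beta=\lambda\delta<2\pi$ and $n\to\infty$ we prove the equalities

$$R_\sqcap=\frac{\pi^2}{N^2}\left[1-\frac{6\log^2\!\big(2\kappa n\sin\frac\beta2\big)+\mathcal O\big((\log\log n)^2\big)}{\pi\Delta}\right],\tag{4}$$

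$$R_{\max}=\frac{\pi^2}{N^2}\left[1-\frac{6\beta\cot\frac\beta4\,\log n+\mathcal O\big(\log^{1/3}n\big)}{\pi\Delta}\right].\tag{5}$$

A single protocol attains both. Taking $\beta$ small shows that the constants $6$, $\kappa$ and $24$ in Eqs. (2) and (3) are optimal. Equation (4) fixes the required number of gate uses to within $\mathcal O((\log\log n)^2)$.

Finally, consider parallel protocols, with any entangled input, ancillas and final measurement. These obey the stronger bounds

$$R^{\rm par}_\sqcap\ge\frac{\pi^2}{N^2}\left[1-\frac{C\log\Delta}{\Delta}\right],\qquad R^{\rm par}_{\max}\ge\frac{\pi^2}{N^2}\left[1-\frac C\Delta\right].\tag{6}$$

Control between the gates is therefore necessary to reach Eqs. (4) and (5). It gives no advantage for a completely unknown phase with a periodic cost [7]. Linden and de Wolf [8] showed that it can help for specially chosen sets of allowed phases. Our results show that it helps for every interval shorter than a period.

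We use two known tools. The first is quadrature for Bernstein–Szegő weights and de Branges spaces [9]; our Eq. (8) is a variant of the sign argument of Carneiro, Ismoilov and Ramos [10]. The second is the synthesis of polynomial states by quantum signal processing [11].

***Proof of result.*** Write $x$ for the parameter, $W=[-\delta/2,\delta/2]$ for its range, and $\mathcal E(x)$ for the MSE at $x$. By clipping and rounding, we may assume that the estimate $t$ takes finitely many values in $W$. After purification and removal of a global phase, the output $|\psi_x\rangle$ of any adaptive protocol is entire in $x$, with norm at most $e^{N|{\rm Im}\,x|/2}$. The likelihoods

$$F_t(x)=\langle\psi_x|M_t|\psi_x\rangle$$

are therefore of *type* $N$, meaning that their Fourier transforms are supported in $[-N,N]$. They are non-negative and sum to one. This is also the starting point of [5].

We treat two cases together.

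- **Line.** For a general generator, choose units with $\delta=1$. Put $X=\mathbb R$ and $\omega(z)=z$.
- **Circle.** For a two-level generator, choose units with $\lambda=1$, so that $N=n$ and $\delta=\beta$. Put $X=\mathbb R/2\pi\mathbb Z$ and $\omega(z)=2\sin(z/2)$.

Distances are measured in $X$, except that the cost $(x-t)^2$ always uses the real difference. We write $L=\log N$ and take $N$ large. Positive constants $c,C$ depend only on $\delta$, and so are absolute on the line.

The lower bounds rest on the following fact. Let $Q\ge1$ be a bounded function on $X$ of type $N$, and define

$$\Omega(x)=N+2+\frac1\pi\,{\rm p.v.}\!\int_X\frac{\log Q(y)-\log Q(x)}{\omega(y-x)^2}\,dy.\tag{7}$$

Let $G$ be real, integrable and of type $N+2$ (type $N+1$ on the circle). Suppose that $G$ vanishes at $t\pm s$ and is non-negative outside $I=[t-s,t+s]$. Then

$$0<\Omega\le\frac\pi s\ \text{ on }I\quad\Longrightarrow\quad\int_X\frac GQ\ge0.\tag{8}$$

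To prove this, let $A$ be the outer function in the upper half-plane with boundary modulus $Q$ [12]. Both $A$ and $1/A$ are bounded. Hence $\Theta=e^{i(N+2)x}Q/A$ is bounded and analytic, and on the real axis $\Theta=e^{i\Phi}$ with $\Phi'=\Omega$.

For $j\ge1$, the function $G\Theta^j/Q=(Ge^{i(N+2)x})\Theta^{j-1}/A$ lies in the Hardy space $H^1$, and in the circle case it vanishes at $i\infty$. Its integral is therefore zero. Conjugation gives the same for $j\le-1$. With the positive Poisson kernel $P_r(\theta)=\sum_jr^{|j|}e^{ij\theta}$, we obtain

$$\int_X\frac GQ=\int_X\frac GQ\,P_r\big(\Phi-\Phi(t-s)\big)\ge\int_I\frac GQ\,P_r\big(\Phi-\Phi(t-s)\big).$$

The phase increases by at most $2\pi$ across $I$. As $r\to1$, the kernel thus concentrates at the ends of $I$, where $G$ vanishes. The last integral tends to zero, which proves Eq. (8).

One may regard $\Omega$ as a local bandwidth. We will take $Q$ close to one in $W$ and large in $O=X\setminus W$. For $x\in W$, let $d=d(x)$ be the distance to $O$, and let $D=Nd$. For $y\in O$, let $\rho=\rho(y)$ be the distance to $W$. The resulting gain in bandwidth is described by

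$$g(x)=\frac1\pi\left[3LB(x)+\frac{3\log d+2-\log2\pi}{d}\right],\qquad B(x)=\int_O\frac{dy}{\omega(y-x)^2}.\tag{9}$$

Here $B(0)=4/\delta$ on the line and $B(0)=\cot(\delta/4)$ on the circle. Section A of the Supplemental Material shows that, for $1/N\le a\le1/L$,

$$\int_{d\ge a}\left(g+\frac1{\pi d}\right)dx=\frac3\pi\log^2\!\big(\kappa N\omega(\delta)\big)+\mathcal O\big(1+\log^2(Na)\big).\tag{10}$$

In Sec. B we deduce from Eq. (8) that every bounded $F\ge0$ of type $N$ and every $t\in W$ satisfy

$$\int_WF(x)(x-t)^2dx\ge\int_WFv-\int_OF\eta.\tag{11}$$

The weights do not depend on $t$. They are

$$v=\frac{\pi^2}{N^2}-\frac{2\pi^2}{N^3}\left[g+C+\frac{CD^{-1/9}}d\right],\qquad \eta=\frac{2\pi}{N^3}\,\frac{\min(1,\pi^2/\rho^2)}{\min(\rho+1/N,1)},\tag{12}$$

except that $v=0$ where $D<2D_0$, for a large constant $D_0$.

Summing Eq. (11) over outcomes gives $\int_W\mathcal E\ge\int_Wv-\int_O\eta$. Now $\int_O\eta=4\pi N^{-3}(L+\mathcal O(1))$. Over the set $D\ge2D_0$, the integral of $1/d$ is $2L+\mathcal O(1)$, and that of $D^{-1/9}/d$ is bounded. Equation (10) therefore yields

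$$\int_W\mathcal E\ge\frac{\pi^2\delta}{N^2}-\frac{6\pi}{N^3}\left[\log^2\!\big(\kappa N\omega(\delta)\big)+C\right].$$

This proves Eq. (2) and the lower bound in Eq. (4). Bounded values of $\Delta$ are covered by increasing $C$.

For the worst case, put $m=\lceil L^{1/3}\rceil$ and take $p(x)\propto[\sin(mx/2)/\sin(x/2)]^6$, normalized on $W$. It has type $3m$, and $p\le Cm(1+m|x|)^{-6}$ on $[-\pi,\pi]$. Apply Eq. (11) to each $pF_t$, with $N+3m$ in place of $N$, and sum over $t$.

For $|x|\le\delta/4$ we have $g\le\frac3\pi LB(0)+C(1+Lx^2)$. The rest of the set $D\ge2D_0$ contributes at most $CL^2/m^5$ to $\int pg$. Also $\int_Op\eta\le CN^{-3}(m+L/m^5)$. Hence

$$\sup_W\mathcal E\ge\int_Wp\,\mathcal E\ge\frac{\pi^2}{N^2}-\frac{2\pi^2}{N^3}\left[\frac3\pi LB(0)+C\left(m+\frac L{m^2}+\frac{L^2}{m^5}\right)\right].$$

This proves Eq. (3) and the lower bound in Eq. (5).

For attainability we work on the circle. Let $d$ and $g$ now refer to $W$ enlarged by $a=4L^{14}/N$ at each end. Section C constructs a protocol and a function $\ell$ such that, throughout $W$,

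$$\mathcal E\le\frac{\pi^2}{N^2}-\frac{2\pi^2}{N^3}\left[\ell+\frac{1-C/L}{\pi d}-C\right],\tag{13}$$

$$\ell\ge g-C\left(1+|\log d|+\frac1{Ld}\right),\qquad \ell\ge\frac3\pi L\cot\frac\delta4-C.\tag{14}$$

The first bound on $\ell$, integrated using Eq. (10), completes the proof of Eq. (4). The second completes the proof of Eq. (5). Equation (6) is proved in Sec. D.

***Discussion.*** The protocol works by superoscillation [13]. Inside $W$ its likelihoods oscillate at frequency $N+\ell$, which exceeds their bandwidth. This forces them to be much larger outside $W$, where they cause no error. The constraint there is that probabilities sum to at most one, and this constraint sets the logarithmic terms.

Equation (6) shows that parallel protocols cannot obtain this gain. To match the worst-case error of our $n$-gate protocol, they need at least $\frac3\pi\cot(\beta/4)\log n-\mathcal O(1)$ additional gates. For the rectangular prior they need at least $\frac3{\pi\beta}\log^2n-\mathcal O(\log n)$ additional gates.

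The protocol can be run with any generator that has $\lambda_\pm$ as eigenvalues, provided $\lambda\delta<2\pi$. The leading $\log^2\Delta$ correction in Eq. (2) is thus exact for every such generator. By the reduction in [5], Eq. (2) also holds for any mixture of rectangular priors of width $\delta$.

In frequency estimation with total time $T$, the likelihoods have type $N=T\lambda$, so Eqs. (2) and (3) apply. Here $\beta$ can be made arbitrarily small by shortening the interrogation steps. Both bounds are then attained up to $o(\log\Delta)$ in their numerators.

We have not computed the constants $C$, so Eq. (1) may remain more useful at moderate $\Delta$. Our protocol is also designed only for very large $n$. A closed form for the optimum at each finite $n$, and the next term in Eq. (5), remain open.

---

# Supplemental Material

## A. Integrals involving the function $g$

Let $d_\pm=\delta/2\mp x$. Then $B=1/d_++1/d_-$ on the line, and $B=\frac12[\cot(d_+/2)+\cot(d_-/2)]$ on the circle. In both cases $B-1/d$ is bounded and Lipschitz. For $D\ge2$ we have $L\le C\log D/d$, and so

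$$|g|\le\frac{C\log D}d,\qquad|g'|\le\frac{C\log D}{d^2}.\tag{A1}$$

Direct integration gives $\int_{d\ge a}B=2\log(\omega(\delta)/a)+\mathcal O(a)$. Since $3-\log2\pi=3\log\kappa$, the left side of Eq. (10), multiplied by $\pi$, is

$$6L\log\frac{\omega(\delta)}a-3\log^2a-6\log\kappa\,\log a+\mathcal O(1).$$

Substituting $\log a=\log(Na)-L$ proves Eq. (10).

For $x\in W$ and $y\in O$, define

$$T_x(y)=\frac{N^3}{2\pi}\min(|y-x|,2)^2\min(\rho(y),1).$$

We claim that

$$\frac1\pi\int_O\frac{\log T_x(y)}{\omega(y-x)^2}\,dy=g(x)+\mathcal O(1).\tag{A2}$$

The factor $N^3$ contributes exactly $3LB/\pi$. The remainder is bounded unless $d$ is small. In that case, only a fixed neighbourhood of the nearest end of $W$ contributes more than $\mathcal O(1)$. There $|y-x|=d+\rho$ and $\omega^{-2}=(d+\rho)^{-2}+\mathcal O(1)$. The claim now follows from

$$\int_0^\infty\frac{\log[\rho(d+\rho)^2/2\pi]}{(d+\rho)^2}\,d\rho=\frac{3\log d+2-\log2\pi}{d}.$$

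## B. Lower bounding the cost of a single outcome

Here we prove Eq. (11). For large $D_0$, Eq. (A1) gives $v\le2\pi^2/N^2$. If $Nd(t)<D_0$, then $(x-t)^2\ge v(x)$ throughout $W$, and there is nothing more to show. From now on let

$$d=d(t),\qquad D=Nd\ge D_0,\qquad r=dD^{-1/4}.$$

**Choice of $Q$.** Let $T^*$ be $T_t$ with $\rho$ replaced by $\rho+1/N$. On $O$ we have $T^*\ge cD^2\ge1$, $\log(T^*/T_t)\le(N\rho)^{-1/2}$ and $|y-t|\ge d+\rho$. Equation (A2) thus gives

$$\frac1\pi\int_O\frac{\log T^*}{\omega(y-t)^2}\,dy\le g(t)+C+\frac{CD^{-1/2}}d.\tag{B1}$$

Define $\tau=T^*$ on $O$, $\tau=0$ at distances less than $3r$ from $t$, and $\tau=1/D$ on the rest of $W$. Let $\tau_a(y)$ be the supremum of $\tau$ within distance $a$ of $y$. Fix a non-negative Schwartz function $K$ of type $1$ and integral $1$, and set

$$Q(y)=1+(1+1/D)\int_{\mathbb R}NK(Nz)\,\tau_r(y-z)\,dz.$$

This is a bounded function on $X$ of type $N$. We have $\tau_r(y)\le CD^3(1+|y-t|/d)^3$ and $Nr=D^{3/4}$. Splitting the integral at $|z|=r$ and using the rapid decay of $K$ gives

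$$1+\tau\le Q\le1+(1+1/D)\tau_{2r}+CD^{-9}(1+|y-t|/d)^3.\tag{B2}$$

For $|y-t|\le r$, only $|z|\ge r$ contributes. Therefore

$$|(Q-1)^{(j)}(y)|\le CD^{-9}r^{-j}\qquad(|y-t|\le r,\ j=0,1,2).\tag{B3}$$

**The local bandwidth.** Let $|x-t|\le4/N$. By Eq. (B3), the part of the integral in Eq. (7) with $|y-x|\le r/2$ is $\mathcal O(D^{-9}/r)$. So is the contribution of $\log Q(x)$ to the remaining part. What is left is non-negative and at most

$$(1+CD^{-3/4})\int_{|y-t|>r/4}\frac{\log Q(y)}{\omega(y-t)^2}\,dy.$$

We estimate this integral using Eq. (B2) and $\log(1+a+b)\le\log(1+a)+Cb^{1/6}$. The last term of Eq. (B2) contributes at most $CD^{-3/2}/r$. For the other term, put $r'=dD^{-1/8}$ and distinguish three regions.

1. Points within $r'$ of an end of $W$ contribute at most $Cr'\log D/d^2$.
2. On the rest of $W$ the logarithm is at most $2/D$, which contributes at most $C/(Dr)$.
3. On the rest of $O$ we have $\tau_{2r}\le(1+Cr/r')T^*$, so the logarithm is at most $\log T^*+CD^{-1/8}$.

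Together with Eqs. (A1) and (B1), these estimates give

$$0<\Omega(x)\le\Omega_t:=N+g(t)+C+\frac{CD^{-1/9}}d\qquad(|x-t|\le4/N).$$

Set $s=\pi/\Omega_t$. Then $s\le4/N$, and convexity gives

$$s^2\ge\frac{\pi^2}{N^2}-\frac{2\pi^2}{N^3}(\Omega_t-N).\tag{B4}$$

**Application of Eq. (8).** Put $\Gamma(z)=(z^2-s^2)\,{\rm sinc}^4(z/2)$ on the line, and $\Gamma(z)=\omega(z-s)\omega(z+s)$ on the circle. Equation (8), applied to $G(x)=F(x)\Gamma(x-t)$, gives $\int_XF\Gamma/Q\ge0$. With $z=x-t$, it now suffices to show that

$$\Gamma/Q\le z^2-v\ \text{ on }W,\qquad\Gamma/Q\le\eta\ \text{ on }O.$$

On $O$ we have $\Gamma\le\min(|z|,2)^2\min(1,\pi^2/\rho^2)$ and $Q\ge T^*$. This gives the second inequality.

On $W$ with $|z|\ge3r$, we have $0\le\Gamma\le z^2$ and $Q\ge1+1/D$. Hence

$$\Gamma/Q\le z^2-\frac{9r^2}{2D}=z^2-\frac{9D^{1/2}}{2N^2}\le z^2-v.$$

For $s\le|z|<3r$ we have $\Gamma/Q\le z^2-s^2$. For $|z|<s$, Eq. (B3) gives $\Gamma/Q=(z^2-s^2)(1+\mathcal O(D^{-2}))$. In both cases

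$$\Gamma/Q\le z^2-s^2(1-CD^{-2}).$$

In this range $d(x)$ is comparable to $d$, and $|g(x)-g(t)|\le CD^{-1/9}/d$ by Eq. (A1). Equation (B4) then gives $s^2(1-CD^{-2})\ge v(x)$, provided the constant in Eq. (12) is large enough. This proves Eq. (11).

## C. Construction of the optimal protocol

We work on the circle, where the gate is ${\rm diag}(1,e^{ix})$ up to a global phase. We call a quantity *negligible* if it is uniformly $\mathcal O(N^{-k})$ for every $k$.

**From likelihoods to a protocol.** Any finite family of non-negative trigonometric polynomials of degree at most $N$ that sum to one can be realized with $N$ gates [11]. We recall why.

By the Fejér–Riesz theorem, these polynomials are the squared moduli of the components of a unit vector $\Psi(x)=\sum_{j=0}^Ne^{ijx}\Psi_j$. Normalization forces $\Psi_0\perp\Psi_N$. If $P$ projects onto $\Psi_N$, then $(1-P+e^{-ix}P)\Psi$ is a unit vector with frequencies $0,\dots,N-1$. The inverse map $1-P+e^{ix}P$ costs one gate: compute $P$ into the probe, apply the gate, and uncompute. Induction completes the argument. It therefore suffices to construct the likelihoods.

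**Definition of the likelihoods.** Set

$$h=L^8/N,\qquad H=L^6h.$$

Let $W_j$ be $W$ enlarged by $jH$ at each end, and let $O_4=X\setminus W_4$. In this section $d$, $g$ and $T_x$ refer to $W_4$. Define

$$J(y)=\int_{W_2}\frac{dt}{\omega(y-t)^2},\qquad V(t,y)=\log\frac{N^3\omega(y-t)^2}{2\pi J(y)}-\frac1L.$$

If $\rho_2$ is the distance from $y$ to $W_2$, then $c/\rho_2\le J\le1/\rho_2+C$. Whenever $\rho_2$ and $|y-t|$ are at least $H/2$, it follows that

$$1\le V\le CL,\qquad|\partial_yV|\le C/H.\tag{C1}$$

Next define

$$\zeta(t,x)=\frac i{2\pi}\int_{O_4}V(t,y)\left[\cot\frac{x-y+2ih}2-\cot\frac{t-y+2ih}2\right]dy.$$

Let $\zeta^*(t,x)=\overline{\zeta(\bar t,\bar x)}$, and put

$$u=\frac{\zeta+\zeta^*}2,\qquad\Phi=N(x-t)-\frac{\zeta-\zeta^*}{2i},\qquad\ell(t)=\partial_x\Phi(t,t)-N.$$

Both $u$ and $\Phi$ vanish at $x=t$. For real arguments, $u$ is the Poisson average of $V(t,\cdot)1_{O_4}$ at $x+2ih$, minus its non-negative Poisson average at $t+2ih$.

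These functions are holomorphic in both variables on the two domains that follow. First, for complex $t$ within $h$ of $W_2$ and $|{\rm Im}\,x|\le h$, integrating the modulus of the cotangent gives

$$|\zeta|,\ |\zeta^*|\le CL^2.\tag{C2}$$

Second, let $t$ and $x$ be complex points within $d/2$ of some $x_0\in W_3$, where $d=d(x_0)\ge H$. The formula $\partial_x\zeta=-\frac i\pi\int_{O_4}V\,\omega(x-y+2ih)^{-2}dy$ gives

$$|\partial_x\Phi-N|\le CL/d,\qquad|\partial_xu|\le CLh/d^2.\tag{C3}$$

For real $x\in W_3$, the same formula gives

$$\ell(x)=\frac{1+\mathcal O(L^{-6})}\pi\int_{O_4}\frac{V(x,y)}{\omega(y-x)^2}\,dy,\qquad\frac cd\le\ell\le\frac{CL}d.\tag{C4}$$

By Eq. (C3) and Rouché's theorem, each equation $\Phi(t,t+z)=\pm\pi$ has exactly one solution $z_\pm(t)$ with $|z|<4/N$. These solutions are holomorphic in $t$, and real for real $t$. The singularities of

$$f_t(x)=\frac{e^{u/2}\cos(\Phi/2)}{\Pi},\qquad\Pi=\omega(x-t-z_+)\,\omega(x-t-z_-),$$

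are therefore removable. Let $\chi$ be the convolution of $1_{W_1}$ with the Gaussian density of variance $h^2$. Our approximate likelihood densities, for estimates $t\in W_2$, are

$$F_t(x)=\chi(t)\gamma(t)f_t(x)^2,\qquad\gamma(t)=\frac{4\pi}{[N+(1+L^{-2})\ell(t)]^3}.$$

Write $S(x)=\int_{W_2}F_t(x)\,dt$.

**Estimates close to the true value.** Fix $x\in W_3$. Put $d=d(x)$, $m=N+\ell(x)$ and $\langle z\rangle=|z|+1/N$. We compare $f_{x-z}(x)$ with the sine-state amplitude of bandwidth $m$,

$$f^0(z)=\frac{\cos(mz/2)}{z^2-\pi^2/m^2}.$$

It is proportional to the Fourier transform of $\cos(\pi\mu/m)$ on $[-m/2,m/2]$. Plancherel's theorem gives

$$\frac{4\pi}{m^3}\int_{\mathbb R}(f^0)^2dz=1,\qquad\frac{4\pi}{m^3}\int_{\mathbb R}z^2(f^0)^2dz=\frac{\pi^2}{m^2}.\tag{C5}$$

For $|z|\le d/8$, Eq. (C3) and Cauchy's estimates give

$$\Phi(x-z,x)=mz+\mathcal O\!\left(\frac{L|z|^2}{d^2}\right),\qquad u(x-z,x)=\mathcal O\!\left(\frac{Lh|z|}{d^2}\right),$$

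$$z_\pm(x-z)=\pm\frac\pi m+\mathcal O\!\left(\frac{L\langle z\rangle}{N^2d^2}\right).$$

For real $z$ with $8/N\le|z|\le d/8$, and for complex $z$ with $|z|=8/N$, we deduce

$$|f_{x-z}(x)|+|f^0(z)|\le\frac C{\langle z\rangle^2},\qquad|f_{x-z}(x)-f^0(z)|\le\frac{CL(|z|+h)}{d^2\langle z\rangle}.$$

The maximum principle extends these bounds to $|z|<8/N$. Also $\gamma(x-z)/\gamma(x)=1+\mathcal O(L|z|/(Nd^2))$. Thus, for real $|z|\le d/8$,

$$\left|\gamma(x-z)f_{x-z}(x)^2-\gamma(x)f^0(z)^2\right|\le\frac{CL(|z|+h)}{N^3d^2\langle z\rangle^3}.\tag{C6}$$

**Estimates far from the true value.** Let $I\subset W_2$ be an interval of length at least $h$, at distance at least $h$ from a real point $x$. Write $F_t=\chi b\,(1+\cos\Phi)$, where $b=\gamma e^u/(2\Pi^2)$. On $I$, Eq. (C2) and Cauchy's estimates give

$$|\partial_t\log b|+|\chi'|+|\partial_t\Phi+N|\le CL^2/h,\qquad|\partial_t^2\Phi|\le CL^2/h^2.$$

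In particular, $\sup_Ib\le CL^2h^{-1}\int_Ib$. One integration by parts bounds $|\int_I\chi b\cos\Phi|$ by $CL^2(Nh)^{-1}\int_Ib$. Since $\gamma\le4\pi/N^3$ and $\Pi^2=\omega(x-t)^4(1+\mathcal O(L^{-8}))$, we obtain

$$\int_IF_t(x)\,dt\le(1+CL^{-6})\frac{2\pi}{N^3}\int_I\frac{e^{u(t,x)}}{\omega(x-t)^4}\,dt.\tag{C7}$$

For $x\in W$, the same argument allows a factor $(x-t)^2$ in both integrands.

The Poisson kernel at height $2h$ is at most $Ch/(z^2+h^2)$. Together with Eq. (C1), this gives, for $t\in W_2$,

$$u(t,x)\le CL^{-5}\quad(x\in W_3),\qquad u(t,x)\le V(t,x)+CL^{-5}\quad(x\notin W_3).\tag{C8}$$

For the second bound, split the Poisson average at distance $H/2$ from $x$. The near part exceeds $V(t,x)$ by at most $C(h/H)\log(H/h)$, and the far part is at most $CLh/H$.

**Normalization.** For $x\notin W_3$, Eqs. (C7) and (C8) and the definition of $J$ give

$$S(x)\le(1+CL^{-5})e^{-1/L}\le1.$$

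For $x\in W_3$, integrate Eq. (C6). The range $|z|>d/8$ contributes $\mathcal O((Nd)^{-3})$, by Eq. (C8). Using Eq. (C5), we find

$$S(x)\le\left(1+\frac{\ell}{mL^2}\right)^{-3}+\frac C{L^5Nd}.$$

For $x\in W$, the function $\chi(x-z)$ differs negligibly from one when $|z|\le d/8$. The reverse inequality then holds with $-C$ in place of $C$. By Eq. (C4),

$$S\le1\ \text{ on }X,\qquad1-S\le\frac C{LNd}\ \text{ on }W.\tag{C9}$$

**The error.** Let $x\in W$ and $r=d/L^2$. One integration by parts gives $\int_{|z|>r}z^2(f^0)^2dz=r^{-1}[1+\mathcal O(1/(Nr))]$. Equations (C5) and (C6) then give

$$\int_{|x-t|\le r}F_t(x)(x-t)^2dt\le\frac{\pi^2}{m^2}-\frac{4\pi}{N^3r}+\frac C{N^3Ld}.$$

For the remaining $t\in W_2$, use Eqs. (C7) and (C8), and $z^2/\omega(z)^4\le z^{-2}+C$. The last bound holds because $\delta<2\pi$. One end of $W_2$ lies within $d$ of $x$, so this part is at most

$$(1+CL^{-5})\frac{2\pi}{N^3}\left(\frac2r-\frac1d+C\right).$$

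Adding the two parts and expanding $m^{-2}$, with $\ell^2/N\le C/(Ld)$, gives

$$\int_{W_2}F_t(x)(x-t)^2dt\le\frac{\pi^2}{N^2}-\frac{2\pi^2}{N^3}\left[\ell+\frac{1-C/L}{\pi d}-C\right].\tag{C10}$$

**Completion to exact likelihoods.** We first truncate the Fourier series of the periodic function

$$e^{iN(x-t)/2}f_t(x)=\frac{e^{\zeta/2}+e^{iN(x-t)}e^{\zeta^*/2}}{2\Pi}.$$

To bound its coefficient at a frequency $k<0$, shift the integral to ${\rm Im}\,x=h$. The first term is holomorphic and bounded above this line, so it contributes zero. By Eq. (C2), the second contributes at most $e^{CL^2-(N+|k|)h}$. Since $Nh=L^8$, the sum over $k<0$ is negligible. The same holds for $k>N$, because $f_t$ is real.

Keeping the frequencies $0,\dots,N$, taking the squared modulus and multiplying by $\chi\gamma$ gives non-negative polynomials $\tilde F_t$ of degree at most $N$. They differ negligibly from $F_t$. Put $\tilde S=\int_{W_2}\tilde F_t\,dt$.

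Next, the $k$th Fourier coefficient of $S$ is

$$\frac1{2\pi}\int_{-\pi}^\pi dz\,e^{-ikz}\int_{W_2}\chi(t)\gamma(t)f_t(t+z)^2e^{-ikt}\,dt.$$

On the rectangle $t\in W_2+i[-h/2,h/2]$, the function $f_t(t+z)$ is holomorphic and bounded by $e^{CL^2}$. This follows from Eq. (C2), with the maximum principle for $|z|<8/N$. The function $\chi$ is bounded on the rectangle, and is at most $Ce^{-L^{12}/2}$ on its vertical sides. Shifting the $t$ contour bounds the coefficient by

$$e^{CL^2}\left(e^{-|k|h/2}+e^{-L^{12}/2}\right).$$

This is negligible for $N/2<|k|\le N$. Hence $\tilde S$ and $S$ differ negligibly from a real polynomial $S_0$ of degree at most $N/2$.

Let $\epsilon=N^{-4}$. Let $\mathcal K\ge0$ be a Jackson kernel of degree at most $N/2$, with integral one and $\mathcal K(z)\le CN(1+N|z|)^{-4}$. Use the following outcomes, each divided by $1+2\epsilon$:

- the densities $\tilde F_t(x)$, with estimate $t\in W_2$;
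- the densities $[1+\epsilon-S_0(x)]\,\mathcal K(x-t)$, with estimate $t\in[-\pi,\pi]$;
- one outcome $\epsilon+S_0(x)-\tilde S(x)$, with estimate $0$.

They are non-negative, have degree at most $N$, and sum to one. On $W$, the second family adds at most $C/(N^3Ld)$ to the MSE, by Eq. (C9). The third adds $\mathcal O(N^{-4})$. Grouping the estimates into bins of length $N^{-4}$ makes the family finite and adds another $\mathcal O(N^{-4})$. Equation (C10) now gives Eq. (13).

**Bounds on $\ell$.** For $x\in W$ and $y\in O_4$, the bound $J\le1/\rho_2+C$ gives

$$V(x,y)\ge\log T_x(y)-1/L-C|y-x|.$$

Equations (A2) and (C4) then yield the first inequality in Eq. (14).

We also have $V(x,y)\ge V_0(y):=\log(cN^3\rho_2^3)\ge0$. The function $x\mapsto\int_{O_4}V_0(y)\,\omega(y-x)^{-2}dy$ is even and convex on $W$. Its minimum is therefore at zero, where it equals $3L\cot(\delta/4)+\mathcal O(1)$. With Eq. (C4), this yields the second inequality in Eq. (14).

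## D. Proof of the bounds for parallel protocols

Up to a global phase, a parallel protocol has output $|\psi_x\rangle=e^{ix\Lambda_{\rm tot}}|\psi\rangle$, with the spectrum of $\Lambda_{\rm tot}$ in $[-N/2,N/2]$. Let $w$ be real, smooth and supported in $W$, with $\|w\|_2=1$ and $\|w''\|_2\le b^2$. We show that

$$\int w^2\mathcal E\ge\frac{\pi^2}{(N+Cb)^2},\tag{D1}$$

with $C$ absolute. Rescale so that $b=1$. Replacing $N$ by $N+4$, we may assume $N\ge4$.

Dilate the measurement so that the estimate is a bounded observable $\hat t$. Regard $w(x)|\psi_x\rangle$ as a wave function in $x$. Its momentum $k=-i\partial_x$ is distributed as $\mu+\xi$, where $|\mu|\le N/2$ and $\xi$ is independent of $\mu$. The density $|\hat w|^2$ of $\xi$ is symmetric, and $\mathbb E\xi^4\le1$.

Let $\sigma$ be real, bounded and Lipschitz. Applying $x-\hat t+i\sigma(k)$ to this wave function and expanding the squared norm gives

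$$\int w^2\mathcal E\ge\mathbb E\,[\sigma'(k)-\sigma(k)^2].\tag{D2}$$

Fix a constant $A\ge1$, and put $\alpha=\pi/(N+4A)$ and $q=N/2-|k|$. Let $\theta$ be the continuous odd function with $\theta'=\alpha[1+A(1+q)^{-2}]$ for $q>0$ and $\theta'=0$ for $q<0$. Then $\pi/2-|\theta|$ is at least $\alpha A$ everywhere, and at most $\alpha(q+2A)$ for $q>0$. Choosing $\sigma=\alpha\tan\theta$, we get

$$\sigma'-\sigma^2-\alpha^2=\frac{\alpha(\theta'-\alpha)}{\cos^2\theta}\ge\begin{cases}\dfrac1{4A(1+q)^4},&q>0,\\[2mm]-\dfrac{\pi^2}{4A^2},&q<0.\end{cases}$$

Condition on $\mu$, and let $q_0=N/2-|\mu|$. With probability at least $15/32$, the variable $\xi$ points towards zero and has modulus at most $2$. In that case $0<q\le q_0+2$. The probability that $q<0$ is at most $16(1+q_0)^{-4}$. The conditional mean of $\sigma'-\sigma^2-\alpha^2$ is thus at least

$$(1+q_0)^{-4}\left(\frac cA-\frac{4\pi^2}{A^2}\right).$$

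This is non-negative for a large absolute constant $A$. Equation (D2) then proves Eq. (D1).

Taking for $w$ a fixed bump rescaled to $W$ gives $b=C/\delta$, and hence the bound on $R^{\rm par}_{\max}$.

For the rectangular prior, take a smooth partition $1=\sum_{j\in\mathbb Z}w_j^2$ of the interior of $W$, refined dyadically towards the two ends. It can be chosen so that

$$\|w_j\|_2^2\le C2^{-|j|}\delta,\qquad\|w_j''\|_2\le C4^{|j|}\delta^{-2}\|w_j\|_2.$$

Applying Eq. (D1) to each normalized $w_j$ gives

$$\int_W\mathcal E\ge\frac{\pi^2}{N^2}\sum_j\|w_j\|_2^2\left[1-\min\left(1,\frac{C2^{|j|}}\Delta\right)\right]\ge\frac{\pi^2\delta}{N^2}\left[1-\frac{C\log\Delta}\Delta\right].$$

This completes the proof of Eq. (6).
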